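\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=33truemm,right=33truemm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{eg}[defi]{Example}
\newtheorem{que}[defi]{Question}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\D}{D^b}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\newcommand{\kk}{\Bbbk}
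\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\Xg}{X^{\mathrm{Gor}}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[NCCRs of Schubert varieties]{Non-commutative crepant resolutions of Schubert varieties in Grassmannians: \\ tilting bundles on Zelevinsky's resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchweitz, Leuschke, and Van den Bergh constructed non-commutative crepant resolutions of Gorenstein generic determinantal varieties.
We extend their theorem to all Gorenstein Schubert varieties in Grassmannians, in arbitrary characteristic.
The resolution is the endomorphism algebra of an explicit exterior algebra.
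We show that this exterior algebra extends to a tilting bundle on every projective crepant resolution, so that all of these resolutions are derived equivalent to one and the same algebra.
The results also hold for covexillary Schubert varieties in flag varieties and for one-sided ladder determinantal varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In \cite{VdB04b}, Van den Bergh proposed to resolve a Gorenstein singularity $\Spec R$ by an algebra $\End_R(M)$ which is Cohen--Macaulay and has finite global dimension.
Such an algebra is called a \textit{non-commutative crepant resolution} (=NCCR).
He conjectured that it is derived equivalent to every crepant resolution of $\Spec R$.
Beyond dimension three, both the existence of an NCCR and this comparison are known only for special classes of singularities (see \cite{VdB22} for a survey).

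One of the best understood classes consists of the generic determinantal varieties.
Buchweitz, Leuschke, and Van den Bergh \cite{BLV10, BLV16} gave a non-commutative resolution of the variety of matrices of bounded rank, in every characteristic, and proved that it is crepant for square matrices.
A generic determinantal variety is an open subset of a Schubert variety defined by \textit{one} incidence condition.
A general Schubert variety in a Grassmannian has the form
\[ X = \{ W \in \Gr(d, V) \mid \dim (W \cap F_i) \geq a_i \text{ for } 1 \leq i \leq m \}, \]
where $F_1 \subset \cdots \subset F_m$ is a flag in $V$.
Its commutative resolutions are classical.
Zelevinsky \cite{Ze83} constructed a resolution $Z_{\Delta} \to X$ for each binary tree $\Delta$ with $m+2$ leaves, and Perrin \cite{Pe07} studied these resolutions by means of the minimal model program.
If $X$ is Gorenstein, all of them are crepant.
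This leads to the following problem.

\begin{que} \label{intro Q} \rm
Let $X$ be a Gorenstein Schubert variety in a Grassmannian.
\begin{enumerate}
\item[(1)] Does $X$ have an NCCR?
\item[(2)] If so, can it be chosen to be derived equivalent to all projective crepant resolutions of $X$?
\item[(3)] Does each of these resolutions carry a tilting bundle over $X$?
\end{enumerate}
\end{que}

We give affirmative answers to all three questions.

Let us mention why the known constructions do not settle (1).
\v{S}penko and Van den Bergh \cite{SVdB17} obtained non-commutative resolutions of reductive quotient singularities in characteristic zero, but their criterion for crepancy requires a quasi-symmetric representation.
The natural quotient presentation of the singularities of $X$ uses a linear quiver whose arrows all point in one direction, and for $m \geq 2$ it is in general not quasi-symmetric.
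Weyman and Zhao \cite{WZ12} treated symmetric and skew-symmetric determinantal varieties, and Dumanski and Krylov \cite{DK26} treated affine Schubert varieties of type A.
Hanihara and Nakajima \cite{HN26} constructed NCCRs from total spaces of vector bundles under the assumption that a tilting bundle on the base pulls back to a tilting bundle, and verified this assumption in several toric cases.

\subsection{An NCCR from an exterior algebra}

We normalise the data $(F_i, a_i)$ as in Section \ref{subsec: schubert} and put $a_0 := 0$.
Let $j : X^o \hookrightarrow X$ be the open subset where $\dim (W \cap F_i) = a_i$ for all $i$.
On $X^o$, there are vector bundles
\[ Q_i^o := F_i / (W \cap F_i). \]
Put
\[ \cM := j_* \, \ext^{\bullet} \left( \bigoplus_{i=1}^m (Q_i^o)^{\oplus (a_i - a_{i-1})} \right), \qquad \cA := \lEnd_X(\cM). \]
We write $\Xg$ for the Gorenstein locus of $X$.

\begin{thm}[= Theorem \ref{thm NCCR}]
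For every Schubert variety $X$ in a Grassmannian, $\cA$ is a non-commutative resolution of $X$.
Its restriction to $\Xg$ is an NCCR.
\end{thm}

For $m = 1$, this is the algebra of \cite{BLV16} up to Morita equivalence.
For the proof, we use the fact that one of Zelevinsky's resolutions is a quiver flag variety.
Craw \cite{Cr11} constructed a tilting bundle on such a variety in characteristic zero by iterating Kapranov's construction \cite{Ka88}.
We run the same induction with the characteristic-free bundle of \cite{BLV15}, and observe that the vanishing survives an arbitrary non-negative twist by the Pl\"{u}cker line bundle.

\subsection{Small resolutions and derived equivalences}

The induction above is tied to one particular tree.
To deal with the other trees, we prove the following criterion, which has nothing to do with Schubert varieties.
Here ``small'' is meant in the sense of intersection cohomology (Definition \ref{def small}).

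\begin{thm}[= Theorem \ref{thm criterion}]
Let $f : Y \to S$ be a small resolution of a normal Gorenstein variety, and $\cT$ a vector bundle on $Y$.
If $f_*\cT$ gives an NCCR of $S$, then $\cT$ is a tilting bundle over $S$.
\end{thm}

Thus no cohomology has to be computed on the other resolutions.
It suffices to extend the bundles $Q_i^o$ to vector bundles on $Z_{\Delta}$, which we do by iterated pushouts along the tree.

\begin{thm}[= Theorem \ref{thm main}]
Let $U \subset \Xg$ be a non-empty open subset and $g : Y \to U$ a projective crepant resolution.
Then there is a tilting bundle $\cT_Y$ over $U$ such that $g_*\cT_Y \simeq \cM|_U$, and it induces an equivalence
\[ \D(Y) \xrightarrow{\sim} \D(\coh \cA|_U). \]
In particular, any two projective crepant resolutions $Y$, $Y'$ of $U$ are related by a derived equivalence which sends $\cT_Y$ to $\cT_{Y'}$.
\end{thm}

The technique of comparing two resolutions through tilting bundles that agree on a common open subset is due to Van den Bergh \cite{VdB04a}; see also \cite{Seg16, Ha17}.
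Two resolutions $Z_{\Delta}$ and $Z_{\Delta'}$ with adjacent trees differ by a family of Grassmannian flops, and Grassmannian flops are known to be derived equivalences \cite{BLV16, DS14}.
The new point is that a single module works for all trees at once.
We do not address non-projective resolutions, or the comparison of $\cA$ with other NCCRs of $X$.

\subsection{Flag varieties and ladders}

Since the theorems above apply to open subsets, they cover two further classical families.

\begin{thm}[= Corollary \ref{cor ladder}, Corollary \ref{cor covex}]
Let $S$ be a one-sided ladder determinantal variety, or a covexillary Schubert variety in the flag variety of $\GL_n$.
Then $S$ has a non-commutative resolution.
If $S$ is Gorenstein, it has an NCCR which is derived equivalent, through tilting bundles, to all projective crepant resolutions of $S$.
\end{thm}

\subsection{Plan of the article}
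Section \ref{sect: prelim} collects the facts on Schubert varieties, tilting bundles, and Grassmann bundles that we need.
Section \ref{sect: standard} constructs the NCCR.
Section \ref{sect: small} proves the criterion for small resolutions, and Section \ref{sect: Zel} applies it to Zelevinsky's resolutions.
Section \ref{sect: covex} treats ladders and flag varieties.

\subsection{Notations}
The base field $\kk$ is algebraically closed, of any characteristic.
A resolution is a projective birational morphism from a smooth variety.
\begin{enumerate}
\item[$\bullet$] $\Gr(d, V)$ : the Grassmannian of $d$-dimensional subspaces of $V$.
\item[$\bullet$] $\ext^{\bullet} Q := \bigoplus_{p \geq 0} \ext^p Q$, regarded as an ungraded vector bundle.
\item[$\bullet$] $N(Q)$ : the bundle associated with a $\GL_r$-module $N$ and a bundle $Q$ of rank $r$.
\item[$\bullet$] $\coh \cA$ : the category of coherent right $\cA$-modules.
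\item[$\bullet$] $\D(Y) := \D(\coh Y)$.
\item[$\bullet$] $\thick(\cT)$ : the smallest thick subcategory containing $\cT$.
\item[$\bullet$] $[i,j] := \{i, i+1, \dots, j\}$.
\end{enumerate}
We use the same letter for a varying subspace and for the corresponding tautological bundle, and we often omit pull-backs from the notation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sect: prelim}

\subsection{Schubert varieties} \label{subsec: schubert}

Fix integers
\[ 0 = a_0 < a_1 < \cdots < a_{m+1} = d, \qquad 0 = c_0 < c_1 < \cdots < c_{m+1}, \]
and a flag $0 = F_0 \subset F_1 \subset \cdots \subset F_{m+1} = V$ with $\dim F_i = a_i + c_i$.
Put
\[ X := \{ W \in \Gr(d, V) \mid \dim (W \cap F_i) \geq a_i \text{ for } 1 \leq i \leq m \}. \]
This is a normal Cohen--Macaulay variety \cite{Ho73}.

Every Schubert variety of positive dimension in a Grassmannian can be brought into this form.
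Indeed, after redundant conditions are discarded, the inequalities above hold except that $c_1 = 0$ or $a_m = d$ may occur.
In the first case every $W$ contains $F_1$, and we replace $V$ by $V/F_1$.
In the second case every $W$ lies in $F_m$, and we replace $V$ by $F_m$.

We use the abbreviations
\[ \alpha_i := a_i - a_{i-1} \quad (1 \leq i \leq m+1), \qquad \gamma_i := c_{i+1} - c_i \quad (1 \leq i \leq m). \]
All these integers are positive.
For $W \in X$, put
\[ t_i(W) := \dim(W \cap F_i) - a_i \geq 0, \]
so that $t_0(W) = t_{m+1}(W) = 0$.
For a sequence $t = (t_i)$, let $X_t$ be the locally closed subset where $t_i(W) = t_i$ for all $i$.
A non-empty $X_t$ is an orbit of the stabiliser of the flag.
The orbit $X^o := X_0$ is open in $X$.

\begin{lem} \label{lem strata}
If $X_t$ is non-empty, then
\[ \codim_X X_t = \sum_{i=1}^m (\alpha_i + \gamma_i) t_i + \delta(t), \quad \text{where} \quad \delta(t) := \frac{1}{2} \sum_{i=1}^{m+1} (t_i - t_{i-1})^2. \]
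Moreover, $\delta(t) \geq 1$ for $t \neq 0$.
\end{lem}

\begin{proof}
Choose the subspaces $W \cap F_i \subset F_i$ one after another.
The $i$-th of them contains the previous one with codimension $\alpha_i + t_i - t_{i-1}$, and has codimension $c_i - t_i$ in $F_i$.
This identifies $X_t$ with an open subset of a tower of Grassmann bundles, and gives
\[ \dim X_t = \sum_{i=1}^{m+1} (\alpha_i + t_i - t_{i-1})(c_i - t_i). \]
Therefore
\[ \dim X_0 - \dim X_t = \sum_i \alpha_i t_i - \sum_i (t_i - t_{i-1}) c_i + \sum_i (t_i - t_{i-1}) t_i. \]
As $t_0 = t_{m+1} = 0$, the second term equals $\sum_i \gamma_i t_i$ and the third equals $\delta(t)$.
If $t \neq 0$, at least two of the differences $t_i - t_{i-1}$ are non-zero.
\end{proof}

\subsection{Tilting bundles and NCCRs}

\begin{defi} \rm
Let $S$ be a normal variety and $\mathcal{N}$ a non-zero coherent reflexive sheaf on $S$.
The algebra $\lEnd_S(\mathcal{N})$ is a \textit{non-commutative resolution} of $S$ if its ring of sections over each affine open subset has finite global dimension.
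If in addition $S$ is Gorenstein and $\lEnd_S(\mathcal{N})$ is a maximal Cohen--Macaulay sheaf, we call it an \textit{NCCR} and say that $\mathcal{N}$ \textit{gives an NCCR}.
\end{defi}

\begin{defi} \label{def tilting} \rm
Let $f : Y \to S$ be a projective morphism of varieties.
A vector bundle $\cT$ on $Y$ is a \textit{tilting bundle over $S$} if
\begin{enumerate}
\item[(1)] $\RR^p f_* \lEnd_Y(\cT) = 0$ for all $p > 0$, and
\item[(2)] the only object $\cF \in \mathrm{D}(\Qcoh Y)$ with $\RR f_*(\cT^* \otimes \cF) = 0$ is zero.
\end{enumerate}
\end{defi}

Both conditions can be checked on an open cover of $S$.
They are also inherited by open subsets of $S$; for (2), apply the condition to the derived direct image under the open immersion.
For affine $S$, we recover the usual notion of a tilting bundle.

\begin{thm} \label{thm tilting}
Let $f : Y \to S$ be a projective morphism of varieties with $Y$ smooth, and $\cT$ a tilting bundle over $S$.
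Put $\mathcal{B} := f_*\lEnd_Y(\cT)$.
Then $\mathcal{B}(U)$ has finite global dimension for every affine open subset $U \subset S$, and
\[ \RR f_*(\cT^* \otimes -) : \D(Y) \to \D(\coh \mathcal{B}) \]
is an equivalence.
\end{thm}

For affine $S$, this is \cite[Theorem 7.6]{HV07}.
The general case follows as in \cite[Section 3.3]{VdB04a}, because the unit and the counit of the adjunction with $f^{-1}(-) \otimes^{\mathrm{L}}_{f^{-1}\mathcal{B}} \cT$ can be tested locally on $S$.

A resolution $f : Y \to S$ of a normal Gorenstein variety is \textit{crepant} if $\omega_Y \simeq f^*\omega_S$.
In this case $f^!\cO_S \simeq \cO_Y$.
If $S = \Spec R$, Grothendieck duality then reads
\begin{equation} \label{eq duality}
\RHom_Y(\cF_2, \cF_1) \simeq \RHom_R(\RHom_Y(\cF_1, \cF_2), R) \quad \text{for } \cF_1, \cF_2 \in \D(Y).
\end{equation}
The next lemma is standard (compare \cite[Section 2.2]{Ha17}).

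\begin{lem} \label{lem tilt to NCCR}
Let $f : Y \to S$ be a resolution of a normal variety which contracts no divisor, and $\cT$ a non-zero vector bundle on $Y$.
\begin{enumerate}
\item[(1)] The sheaf $f_*\cT$ is reflexive, and $f_*\lEnd_Y(\cT) \simeq \lEnd_S(f_*\cT)$.
\item[(2)] If $S$ is Gorenstein, then $f$ is crepant.
\item[(3)] If $\cT$ is tilting over $S$, then $\lEnd_S(f_*\cT)$ is a non-commutative resolution of $S$. It is an NCCR if $S$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
The varieties $Y$ and $S$ share an open subset whose complement has codimension at least two in each of them.
Sections of a vector bundle on $Y$ extend across this complement, and so do sections of a reflexive sheaf on $S$.
This gives (1) and (2).
The first part of (3) follows from (1) and Theorem \ref{thm tilting}.
For the second part, assume that $S = \Spec R$ and put $\Lambda := \End_Y(\cT)$.
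By (\ref{eq duality}), the complex $\RHom_R(\Lambda, R)$ is concentrated in degree zero.
Since $R$ is Gorenstein, $\Lambda$ is maximal Cohen--Macaulay.
\end{proof}

\subsection{Grassmann bundles and good filtrations}

For a weight $\lambda = (\lambda_1 \geq \cdots \geq \lambda_r)$ of $\GL_r$, let $\nabla(\lambda)$ be the dual Weyl module with highest weight $\lambda$.
A \textit{good filtration} of a module is a filtration whose subquotients are dual Weyl modules.

\begin{defi} \rm
A finite dimensional $\GL_r$-module is \textit{positive} if it has a good filtration and all entries of all its weights are non-negative.
\end{defi}

For example, $\nabla(\lambda)$ is positive if $\lambda_r \geq 0$.
In particular, the exterior powers of the standard module are positive.
Having a good filtration is preserved by tensor products and by restriction to Levi subgroups \cite[II.4.21, II.4.24]{Ja03}.
This has two consequences.
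\begin{enumerate}
\item[(P1)] A tensor product of positive modules is positive.
\item[(P2)] The restriction of a positive $\GL_{r+e}$-module to $\GL_r \times \{1\}$ is positive.
\end{enumerate}

The following lemma is a relative form of results of \cite{BLV15, BLV16}.

\begin{lem} \label{lem Gr}
Let $E$ be a vector bundle of rank $r + s$ on a variety $S$, where $r, s > 0$.
Let $\pi : G \to S$ be the Grassmann bundle of quotients of $E$ of rank $r$, and $Q$ the universal quotient.
\begin{enumerate}
\item[(1)] For each positive $\GL_r$-module $N$, there is a positive $\GL_{r+s}$-module $N'$ such that
\[ \RR\pi_* \left( (\det Q)^{-s} \otimes N(Q) \right) \simeq N'(E). \]
\item[(2)] The bundle $(\ext^{\bullet} Q)^{\otimes s}$ satisfies condition (2) of Definition \ref{def tilting} for $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By flat base change, it is enough to prove the $\GL_{r+s}$-equivariant statement when $S$ is a point.
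The module $\det^{-s} \otimes N$ is filtered by modules $\nabla(\lambda)$ with $\lambda_r \geq -s$.
Let $L_1, \dots, L_{r+s}$ be the tautological line bundles on the variety of complete flags in $E$.
We number them so that $L_1$ is a quotient of $E$, $L_2$ is a quotient of the kernel of $E \to L_1$, and so on.
By Kempf's vanishing theorem \cite[II.4.5]{Ja03}, the bundle $\nabla(\lambda)(Q)$ has the same cohomology as
\[ L^{\lambda} := L_1^{\lambda_1} \otimes \cdots \otimes L_r^{\lambda_r}. \]
If $\lambda_r \geq 0$, the same theorem shows that this cohomology is the positive module $\nabla(\lambda, 0, \dots, 0)$, placed in degree zero.

Assume that $-s \leq \lambda_r < 0$.
The bundle $L^{\lambda}$ is pulled back from the partial flag variety parametrising $L_1, \dots, L_r$.
This variety is a $\PP^s$-bundle over the one parametrising $L_1, \dots, L_{r-1}$, and $L^{\lambda}$ has degree $\lambda_r$ on the fibres.
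Hence all its cohomology vanishes.

Thus no subquotient of the filtration has higher cohomology, and the module of global sections is an iterated extension of positive modules.

(2) If $S$ is a point, the main theorem of \cite{BLV15} states that the direct sum of the bundles $\ext^{p_1} Q \otimes \cdots \otimes \ext^{p_s} Q$ with $r \geq p_1 \geq \cdots \geq p_s \geq 0$ is a tilting bundle.
Up to multiplicities, this sum is $(\ext^{\bullet} Q)^{\otimes s}$.
In general, we may assume that $S$ is affine and $E$ is trivial.
Then $G$ is affine over a Grassmannian, and a generator pulls back to a generator under an affine morphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The standard resolution and the NCCR} \label{sect: standard}

\subsection{The standard resolution}

For $0 \leq i \leq m+1$, let $Z_i$ be the variety of flags
\[ 0 = K_0 \subset K_1 \subset \cdots \subset K_i \quad \text{with} \quad K_h \subset F_h, \quad \dim K_h = a_h. \]
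On $Z_i$, we have the bundle $Q_i := F_i/K_i$ of rank $c_i$.
The projection $\pi_i : Z_i \to Z_{i-1}$ is the Grassmann bundle of quotients of rank $c_i$ of
\begin{equation} \label{eq E}
E_i := F_i/K_{i-1} \simeq Q_{i-1} \oplus \left( (F_i/F_{i-1}) \otimes \cO \right),
\end{equation}
where the isomorphism comes from a choice of a complement of $F_{i-1}$ in $F_i$.
The rank of $E_i$ is $c_i + \alpha_i$.

Put $Z := Z_{m+1}$, and let $f : Z \to X$ send a flag to $W := K_{m+1}$.
Note that $Q_{m+1} = V/W$ is pulled back from $X$, and that its determinant is the pull-back of the Pl\"{u}cker line bundle $\cO_X(1)$.

\begin{lem} \label{lem standard}
\begin{enumerate}
\item[(1)] The morphism $f$ is an isomorphism over $X^o$, and $Q_i$ restricts to $Q_i^o$ there.
\item[(2)] The fibre of $f$ over a point of $X_t$ has dimension $\sum_{i=1}^m \alpha_i t_i$.
\item[(3)] The complement of $f^{-1}(X^o)$ has codimension at least two in $Z$.
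\item[(4)] Up to the pull-back of a line bundle on $X$, we have
\[ \omega_Z \simeq \bigotimes_{i=1}^m (\det Q_i)^{\gamma_i - \alpha_i}. \]
\end{enumerate}
\end{lem}

\begin{proof}
Over $X^o$, the inverse of $f$ is given by $K_i = W \cap F_i$. This shows (1).
In the fibre over $W \in X_t$, the subspace $K_i/K_{i-1}$ is an arbitrary subspace of dimension $\alpha_i$ in $(W \cap F_i)/K_{i-1}$, which has dimension $\alpha_i + t_i$. This shows (2).
By (2) and Lemma \ref{lem strata}, the codimension of $f^{-1}(X_t)$ is $\sum_i \gamma_i t_i + \delta(t)$, and this is at least two for $t \neq 0$.

Finally, (\ref{eq E}) implies that the relative canonical bundle of $\pi_i$ is
\[ (\det E_i)^{c_i} \otimes (\det Q_i)^{-c_i - \alpha_i} \simeq (\det Q_{i-1})^{c_i} \otimes (\det Q_i)^{-c_i - \alpha_i}. \]
In the product over all $i$, the exponent of $\det Q_i$ is $c_{i+1} - c_i - \alpha_i$ for $1 \leq i \leq m$.
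\end{proof}

\subsection{The Gorenstein locus}

The following description is known \cite{Sv74, Pe09}.
We include a proof, since it is short and valid in every characteristic.

\begin{prop} \label{prop Gor}
A point $W \in X$ lies in $\Xg$ if and only if $\alpha_i = \gamma_i$ for every $i$ with $t_i(W) > 0$.
\end{prop}

\begin{proof}
Let $X'$ be the open subset defined by this condition.
If $\alpha_i \neq \gamma_i$, the map $F_i \to V/W$ has constant rank $c_i$ on $X'$, and its image pulls back to $Q_i$.
By Lemma \ref{lem standard} (4), the restriction of $\omega_Z$ to $f^{-1}(X')$ is the pull-back of a line bundle.
By Lemma \ref{lem standard} (3), we have $\omega_X \simeq f_*\omega_Z$.
Hence $\omega_X$ is invertible on $X'$.
Since $X$ is Cohen--Macaulay, we obtain $X' \subset \Xg$.

Conversely, let $W \in \Xg$ and $t_i(W) > 0$.
Choose successively subspaces
\[ K_1 \subset \cdots \subset K_{i-1} \subset H \subset K_{i+1} \subset \cdots \subset K_{m+1} = W, \]
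where $K_h \subset W \cap F_h$ has dimension $a_h$ and $H \subset W \cap F_i$ has dimension $a_i + 1$.
The hyperplanes $K_i \subset H$ containing $K_{i-1}$ form a projective space $\PP^{\alpha_i} \subset f^{-1}(W)$.
On this space, $\det Q_i$ has degree one and $Q_h$ is trivial for $h \neq i$.
The bundle $\omega_Z$ is trivial on it by Lemma \ref{lem tilt to NCCR} (2).
Therefore $\gamma_i - \alpha_i = 0$.
\end{proof}

\subsection{A tilting bundle on the standard resolution}

Put $\cT_i := (\ext^{\bullet} Q_i)^{\otimes \alpha_i}$ for $1 \leq i \leq m+1$, and
\[ \cT := \cT_1 \otimes \cdots \otimes \cT_m \simeq \ext^{\bullet} \left( \bigoplus_{i=1}^m Q_i^{\oplus \alpha_i} \right). \]
The factor $\cT_{m+1}$ is left out.

\begin{prop} \label{prop tilting Z}
The bundle $\cT$ is a tilting bundle over $X$.
\end{prop}

\begin{proof}
Fix $\ell \geq 0$, and put $\cE_i := \bigotimes_{h=1}^i \lEnd(\cT_h)$, a bundle on $Z_i$.
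We claim that, for $0 \leq i \leq m$, the derived direct image of $\lEnd_Z(\cT) \otimes f^*\cO_X(\ell)$ on $Z_i$ is isomorphic to
\[ \cE_i \otimes N_i(Q_i) \]
for some positive $\GL_{c_i}$-module $N_i$.

We use descending induction on $i$.
We have $\lEnd_Z(\cT) = \cE_m$ and
\[ f^*\cO_X(\ell) \simeq (\det Q_{m+1})^{-\alpha_{m+1}} \otimes (\det Q_{m+1})^{\ell + \alpha_{m+1}}. \]
By Lemma \ref{lem Gr} (1), the derived direct image of this line bundle under $\pi_{m+1}$ is $N'(E_{m+1})$ with $N'$ positive.
By (\ref{eq E}) and (P2), it has the form $N_m(Q_m)$ with $N_m$ positive.
The projection formula now gives the claim for $i = m$.

Assume the claim for some $i \geq 1$.
Since $(\ext^{\bullet} Q_i)^* \simeq (\det Q_i)^{-1} \otimes \ext^{\bullet} Q_i$, we have
\[ \cE_i \otimes N_i(Q_i) \simeq \pi_i^*\cE_{i-1} \otimes (\det Q_i)^{-\alpha_i} \otimes \left( (\ext^{\bullet} Q_i)^{\otimes 2\alpha_i} \otimes N_i(Q_i) \right). \]
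By (P1), the last factor is associated with a positive module.
Apply Lemma \ref{lem Gr} (1) with $r = c_i$ and $s = \alpha_i$, and then (\ref{eq E}) and (P2) as before.
This proves the claim for $i - 1$.

As $Z_0$ is a point, the case $i = 0$ says that
\[ H^p(Z, \lEnd_Z(\cT) \otimes f^*\cO_X(\ell)) = 0 \quad \text{for all } p > 0 \text{ and } \ell \geq 0. \]
For large $\ell$, this group is the space of sections of the globally generated sheaf $\RR^p f_*\lEnd_Z(\cT) \otimes \cO_X(\ell)$.
Hence condition (1) of Definition \ref{def tilting} holds.

To check condition (2), assume that $\RR f_*(\cT^* \otimes \cF) = 0$.
Since $\cT_{m+1}$ is pulled back from $X$, the projection formula gives
\[ \RR\Gamma(Z, \cT_1^* \otimes \cdots \otimes \cT_{m+1}^* \otimes \cF) = 0. \]
The left hand side is obtained from $\cF$ by applying the functors $\RR\pi_{i*}(\cT_i^* \otimes -)$ for $i = m+1, \dots, 1$.
By Lemma \ref{lem Gr} (2), none of these functors kills a non-zero object.
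Thus $\cF = 0$.
\end{proof}

\begin{thm} \label{thm NCCR}
We have $f_*\cT \simeq \cM$.
The algebra $\cA = \lEnd_X(\cM)$ is a non-commutative resolution of $X$, and its restriction to $\Xg$ is an NCCR.
Moreover, $\D(Z) \simeq \D(\coh \cA)$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem standard} (1) and (3).
The others follow from Proposition \ref{prop tilting Z}, Lemma \ref{lem tilt to NCCR}, and Theorem \ref{thm tilting}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tilting bundles on small resolutions} \label{sect: small}

In this section, we prove a converse of Lemma \ref{lem tilt to NCCR} (3).

\begin{defi} \label{def small} \rm
A resolution $f : Y \to S$ of a normal variety is \textit{small} if, for every $p \geq 1$, the locus $\{ x \in S \mid \dim f^{-1}(x) \geq p \}$ has codimension greater than $2p$ in $S$.
\end{defi}

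A small resolution contracts no divisor, so Lemma \ref{lem tilt to NCCR} applies to it.

\subsection{Vanishing}

\begin{lem} \label{lem vanishing}
Let $f : Y \to S$ be a small resolution and $\cE$ a vector bundle on $Y$.
If $f_*\cE$ is maximal Cohen--Macaulay, then $\RR^i f_*\cE = 0$ for all $i > 0$.
\end{lem}

\begin{proof}
Assume the contrary, and let $x$ be a generic point of the support of $\bigoplus_{i > 0} \RR^i f_*\cE$.
Let $(R, \mathfrak{m})$ be the local ring of $S$ at $x$.
We replace $S$ by $\Spec R$ and $Y$ by its base change.
Let $F \subset Y$ be the closed fibre, and put $p := \dim F$ and $c := \dim R$.

By the theorem on formal functions, $H^i(Y, \cE) = 0$ for $i > p$.
Hence $p \geq 1$, and smallness gives $c \geq 2p + 1$.
The dimension formula shows that $\dim \cO_{Y, y} \geq c - p \geq p + 1$ for every point $y \in F$.
Since $Y$ is regular and $\cE$ is locally free, it follows that $H^i_F(Y, \cE) = 0$ for $i \leq p$.
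Thus the restriction map
\[ H^i(Y, \cE) \to H^i(Y \setminus F, \cE) \]
is injective for $i \leq p$.

By the choice of $x$, the higher direct images of $\cE$ vanish on the punctured spectrum.
Therefore, for $1 \leq i \leq p$,
\[ H^i(Y \setminus F, \cE) \simeq H^i(\Spec R \setminus \{\mathfrak{m}\}, f_*\cE) \simeq H^{i+1}_{\mathfrak{m}}(f_*\cE). \]
The last group is zero, because $f_*\cE$ has depth $c$ and $i + 1 \leq p + 1 < c$.
We conclude that $H^i(Y, \cE) = 0$ for all $i > 0$, which contradicts the choice of $x$.
\end{proof}

\subsection{Generation}

The next lemma is the usual argument with a trivial relative Serre functor, which goes back to \cite{BKR01} (see also \cite{VdB04b}).

\begin{lem} \label{lem generation}
Let $f : Y \to \Spec R$ be a crepant resolution of a normal Gorenstein affine variety, and $\cT$ a non-zero vector bundle on $Y$ without higher self-extensions.
If $\Lambda := \End_Y(\cT)$ has finite global dimension, then $\cT$ is a tilting bundle.
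\end{lem}

\begin{proof}
Let $L$ be a line bundle on $Y$.
The complex $\RHom_Y(\cT, L)$ is perfect over $\Lambda$, so the object $L' := \RHom_Y(\cT, L) \otimes^{\mathrm{L}}_{\Lambda} \cT$ belongs to $\thick(\cT)$.
Complete the evaluation map to a triangle
\[ L' \to L \to L'' \to L'[1]. \]
Then $\RHom_Y(\cT, L'') = 0$, and (\ref{eq duality}) gives $\RHom_Y(L'', \cT) = 0$.
Hence the last map in the triangle is zero, and $L \simeq L' \oplus L''$.

The ring $\End_Y(L) = R$ has no non-trivial idempotent, so one of the two summands vanishes.
Since $f$ is birational, $\Hom_Y(\cT, L) \neq 0$.
Therefore $L \simeq L'$.
We have shown that $\thick(\cT)$ contains all line bundles.
The powers of an ample line bundle generate $\mathrm{D}(\Qcoh Y)$, and hence so does $\cT$.
\end{proof}

\begin{thm} \label{thm criterion}
Let $f : Y \to S$ be a small resolution of a normal Gorenstein variety, and $\cT$ a vector bundle on $Y$.
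If $f_*\cT$ gives an NCCR of $S$, then $\cT$ is a tilting bundle over $S$.
\end{thm}

\begin{proof}
We may assume that $S$ is affine.
By Lemma \ref{lem tilt to NCCR}, the resolution $f$ is crepant and $f_*\lEnd_Y(\cT)$ is the given NCCR.
Now apply Lemma \ref{lem vanishing} to $\lEnd_Y(\cT)$, and then Lemma \ref{lem generation}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zelevinsky's resolutions and derived equivalences} \label{sect: Zel}

We return to the Schubert variety $X$.
The resolutions in this section and their smallness go back to Zelevinsky \cite{Ze83}, and the classification in Section \ref{subsec: all} goes back to Perrin \cite{Pe07}.
We need these facts over open subsets of $\Xg$ and in every characteristic, so we give proofs.

\subsection{Definition}

\begin{defi} \rm
A \textit{tree} is a maximal collection $\Delta$ of non-empty subintervals of $[0, m+1]$ such that any two members are nested or disjoint.
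\end{defi}

A tree contains the \textit{root} $[0, m+1]$ and all the \textit{leaves} $[i,i]$.
Each member $[i,j]$ with $i < j$ is the disjoint union of exactly two members $[i,l]$ and $[l+1,j]$, called its \textit{left child} and its \textit{right child}.

\begin{defi} \rm
Let $Z_{\Delta}$ be the variety of collections $(C_I)_{I \in \Delta}$ of subspaces of $V$ such that
\begin{enumerate}
\item[(a)] $\dim C_{[i,j]} = c_i + a_j$ and $C_{[i,i]} = F_i$, and
\item[(b)] $C_{[i,l]} \subset C_{[i,j]} \subset C_{[l+1,j]}$ whenever $[i,l]$ and $[l+1,j]$ are the children of $[i,j]$.
\end{enumerate}
Let $f_{\Delta} : Z_{\Delta} \to \Gr(d, V)$ send such a collection to $W := C_{[0,m+1]}$.
\end{defi}

Induction from the leaves shows that $F_i \subset C_{[i,j]} \subset F_j$.
In particular, the inclusion $C_{[i,l]} \subset C_{[l+1,j]}$ between the two children is automatic.
Hence $Z_{\Delta}$ is a tower of Grassmann bundles, and so it is a smooth projective variety.
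The tree which contains all the intervals $[0,i]$ gives the standard resolution $Z$, with $C_{[0,i]} = K_i$.

For a point of $Z_{\Delta}$ and $[i,j] \in \Delta$, put
\[ e[i,j] := \dim(W \cap C_{[i,j]}) - a_j. \]

\begin{lem} \label{lem excess}
\begin{enumerate}
\item[(1)] If $I, J \in \Delta$ and $J \subset I$, then $e(J) \geq e(I) \geq 0$.
\item[(2)] The morphism $f_{\Delta}$ is a resolution of $X$. It is an isomorphism over $X^o$, where
\begin{equation} \label{eq generic}
C_{[i,j]} = F_i + (W \cap F_j) \quad \text{and} \quad W \cap C_{[i,j]} = W \cap F_j.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The function $e$ vanishes at the root.
Let $[i,l]$ and $[l+1,j]$ be the children of $[i,j]$.
The space $C_{[i,l]}$ has codimension $a_j - a_l$ in $C_{[i,j]}$, so $e[i,l] \geq e[i,j]$.
The space $C_{[l+1,j]}$ contains $C_{[i,j]}$, so $e[l+1,j] \geq e[i,j]$.
This proves (1).

Applied to the leaves, (1) shows that $f_{\Delta}$ maps into $X$, and $e[i,i] = t_i(W)$.
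Let $W \in X^o$.
Then $W \cap C_{[i,j]}$ has dimension at least $a_j$ and lies in $W \cap F_j$, so the two spaces are equal.
Thus $C_{[i,j]}$ contains $F_i + (W \cap F_j)$, which has dimension $c_i + a_j$.
This proves (\ref{eq generic}).
Conversely, the formula (\ref{eq generic}) defines a morphism $X^o \to Z_{\Delta}$, which is inverse to $f_{\Delta}$ over $X^o$.
\end{proof}

\subsection{Smallness}

\begin{prop} \label{prop small}
For every tree $\Delta$, the fibre of $f_{\Delta}$ over a point $W \in \Xg$ has dimension $\sum_i \alpha_i t_i(W)$.
In particular, $f_{\Delta}$ is a small resolution over $\Xg$.
\end{prop}

\begin{proof}
For the standard resolution, the formula is Lemma \ref{lem standard} (2).
Any two trees are connected by rotations, that is, by applications of the associative law.
It therefore suffices to compare two trees $\Delta$ and $\Delta'$ of the following form.
Both contain three consecutive intervals and their union,
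\[ I = [i,j], \quad J = [j+1,l], \quad L = [l+1,p], \quad N = [i,p], \]
and $\Delta'$ is obtained from $\Delta$ by replacing $I \cup J$ with $J \cup L$.

Consider the collections of subspaces indexed by $\Delta \cap \Delta'$ which satisfy the conditions common to $Z_{\Delta}$ and $Z_{\Delta'}$, as well as $C_I \subset C_N \subset C_L$.
For such a collection, $C_I \subset C_J \subset C_L$ holds automatically.
Define an integer $s$ by either of the equivalent equations
\[ \dim(C_J \cap C_N) = c_i + a_l + s, \qquad \dim(C_J + C_N) = c_{j+1} + a_p - s, \]
and let $\overline{Z}$ be the closed subset where $s \geq 0$.
Forgetting one subspace gives morphisms
\[ Z_{\Delta} \to \overline{Z} \leftarrow Z_{\Delta'}. \]
Their fibres are the Grassmannians
\[ \{ C_I \subset C_{I \cup J} \subset C_J \cap C_N \} \quad \text{and} \quad \{ C_J + C_N \subset C_{J \cup L} \subset C_L \}. \]
They are non-empty, of dimensions
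\[ s(a_l - a_j) = s \sum_{h \in J} \alpha_h \quad \text{and} \quad s(c_{l+1} - c_{j+1}) = s \sum_{h \in J} \gamma_h, \]
respectively.

We claim that these dimensions agree at every point of $\overline{Z}$ lying over $\Xg$.
We may assume that $s > 0$.
Since $e(N) \geq 0$, the subspace $W \cap C_N$ has codimension at most $c_i$ in $C_N$.
Hence
\[ \dim(W \cap C_J) \geq \dim(C_J \cap C_N) - c_i = a_l + s. \]
This means that $e(J) \geq s$.
By Lemma \ref{lem excess} (1), we have $t_h(W) > 0$ for all $h \in J$.
Proposition \ref{prop Gor} now gives $\alpha_h = \gamma_h$ for all $h \in J$, and the claim follows.
Stratifying the fibre of $\overline{Z}$ over $W$ by the value of $s$, we see that $f_{\Delta}^{-1}(W)$ and $f_{\Delta'}^{-1}(W)$ have the same dimension.

Finally, $\Xg$ is a union of strata by Proposition \ref{prop Gor}.
For a stratum $X_t \subset \Xg$ with $t \neq 0$, Lemma \ref{lem strata} gives
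\[ \codim_X X_t = 2 \sum_i \alpha_i t_i + \delta(t) > 2 \sum_i \alpha_i t_i. \]
Thus $f_{\Delta}$ is small over $\Xg$.
\end{proof}

\subsection{Extension of the tautological bundles}

\begin{prop} \label{prop extension}
For every tree $\Delta$ and $1 \leq i \leq m$, the bundle $Q_i^o$ on $X^o$ extends to a vector bundle $Q_i^{\Delta}$ on $Z_{\Delta}$.
\end{prop}

\begin{proof}
For each $I \in \Delta$, we construct a vector bundle $P_I$ and a morphism $\rho_I : C_I \to P_I$, starting from the root.
For the root, put $P_I := 0$.
Assume that $\rho_I$ has been defined, and let $I'$ and $I''$ be the left and the right child of $I$.
Put $P_{I'} := P_I$, and let $\rho_{I'}$ be the restriction of $\rho_I$ to $C_{I'} \subset C_I$.
For the right child, take the pushout
\[ P_{I''} := \Cok\left( C_I \xrightarrow{(\mathrm{incl}, -\rho_I)} C_{I''} \oplus P_I \right), \]
and let $\rho_{I''} : C_{I''} \to P_{I''}$ be the natural map.
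Since $C_I$ is a subbundle of $C_{I''}$, the sheaf $P_{I''}$ is locally free.

We claim that, over $X^o$, the map $\rho_{[i,j]}$ is surjective with kernel $W \cap F_j$.
This is clear for the root.
Assume it for $I = [i,j]$.
By (\ref{eq generic}), the restriction of $\rho_I$ to $F_i$ is already surjective.
For the left child $I' = [i,l]$, the map $\rho_{I'}$ is therefore surjective, and its kernel is $W \cap C_{I'} = W \cap F_l$.
For the right child $I'' = [l+1,j]$, the pushout of $C_I \to C_I/(W \cap F_j)$ along the inclusion $C_I \subset C_{I''}$ is $C_{I''} \to C_{I''}/(W \cap F_j)$.
This proves the claim.

Hence $Q_i^{\Delta} := P_{[i,i]}$ restricts to $F_i/(W \cap F_i)$ on $X^o$.
\end{proof}

\begin{cor} \label{cor tilting Delta}
For every tree $\Delta$, the restriction of
\[ \cT_{\Delta} := \ext^{\bullet} \left( \bigoplus_{i=1}^m (Q_i^{\Delta})^{\oplus \alpha_i} \right) \]
to $f_{\Delta}^{-1}(\Xg)$ is a tilting bundle over $\Xg$, and its direct image is $\cM|_{\Xg}$.
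\end{cor}

\begin{proof}
By Proposition \ref{prop small} and Lemma \ref{lem tilt to NCCR} (1), the sheaf $f_{\Delta *}\cT_{\Delta}$ is reflexive on $\Xg$.
It agrees with $\cM$ on $X^o$, whose complement has codimension at least two by Lemma \ref{lem strata}.
So the two sheaves agree on $\Xg$.
Now apply Theorem \ref{thm NCCR} and Theorem \ref{thm criterion}.
\end{proof}

\begin{eg} \rm
Let $X \subset \Gr(3,6)$ be defined by $\dim(W \cap F_1) \geq 1$ and $\dim(W \cap F_2) \geq 2$, where $\dim F_i = 2i$.
This is a Gorenstein sixfold, and there are five trees.
For the tree containing $[0,1]$ and $[2,3]$, the variety $Z_{\Delta}$ parametrises chains $K \subset W \subset H$, where $K \subset F_1$ is a line and $H \supset F_2$ is a hyperplane.
The construction gives $Q_1^{\Delta} = F_1/K$ and $Q_2^{\Delta} = H/W$, and hence $\cT_{\Delta} = \ext^{\bullet}(F_1/K \oplus H/W)$.
\end{eg}

\subsection{All projective crepant resolutions} \label{subsec: all}

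\begin{prop} \label{prop all}
Let $U \subset \Xg$ be a non-empty open subset and $g : Y \to U$ a crepant resolution.
Then $Y \simeq f_{\Delta}^{-1}(U)$ over $U$ for some tree $\Delta$.
\end{prop}

\begin{proof}
First, $g$ contracts no divisor.
Indeed, the standard resolution $f^{-1}(U) \to U$ is crepant and contracts no divisor.
A divisor contracted by $g$ would thus be exceptional over the smooth variety $f^{-1}(U)$, and so it would have positive discrepancy.

Let $H$ be a $g$-ample line bundle, and $D \in \Cl(U)$ its class.
Let $q_i \in \Cl(U)$ be the class of $\det Q_i$.
Then $q_0 = 0$, and $q_{m+1}$ is Cartier.
Since $\Pic(Z)$ is generated by the bundles $\det Q_i$, we can write
\[ D = \sum_{p=1}^{m+1} h_p (q_p - q_{p-1}), \qquad h_p \in \mathbb{Z}. \]
Twisting $H$ by a power of $g^*\cO_U(1)$ adds the same constant to all $h_p$, so we may assume that $h_p \geq 0$.

For each $s \geq 1$, split the set $\{ p \mid h_p \geq s \}$ into maximal strings of consecutive integers.
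To a string $\{i+1, \dots, j\}$, assign the interval $[i,j]$.
Different strings for the same $s$ give disjoint intervals, and each string for $s+1$ lies in a string for $s$.
Hence all these intervals belong to a common tree $\Delta$.
By construction, $D$ is the sum of the corresponding classes $q_j - q_i$.

On $X^o$, the formula (\ref{eq generic}) gives an exact sequence
\[ 0 \to W \cap F_j \to C_{[i,j]} \to F_i/(W \cap F_i) \to 0. \]
Thus $q_j - q_i$ is the class of $\det C_{[i,j]}^*$, which is a globally generated line bundle on $Z_{\Delta}$.
It follows that $D$ is the class of a globally generated line bundle $H'$ on $f_{\Delta}^{-1}(U)$.

Neither $g$ nor $f_{\Delta}$ contracts a divisor over $U$.
Hence the graded algebras $\bigoplus_{n \geq 0} f_{\Delta *} H'^{\otimes n}$ and $\bigoplus_{n \geq 0} g_* H^{\otimes n}$ are both isomorphic to $\bigoplus_{n \geq 0} \cO_U(nD)$.
We obtain a birational morphism
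\[ f_{\Delta}^{-1}(U) \to \Proj_U \bigoplus_{n \geq 0} \cO_U(nD) = Y \]
over $U$, which contracts no divisor.
The exceptional locus of a projective birational morphism to a smooth variety has pure codimension one.
Therefore this morphism is an isomorphism.
\end{proof}

\begin{thm} \label{thm main}
Let $U \subset \Xg$ be a non-empty open subset and $g : Y \to U$ a projective crepant resolution.
Then there is a tilting bundle $\cT_Y$ over $U$ with $g_*\cT_Y \simeq \cM|_U$, and the functor
\[ \Psi_Y := \RR g_*(\cT_Y^* \otimes -) : \D(Y) \to \D(\coh \cA|_U) \]
is an equivalence.
For two such resolutions $Y$ and $Y'$, the equivalence $\Psi_{Y'}^{-1} \circ \Psi_Y$ sends $\cT_Y$ to $\cT_{Y'}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop all}, we may assume that $Y = f_{\Delta}^{-1}(U)$.
Put $\cT_Y := \cT_{\Delta}|_Y$.
By Corollary \ref{cor tilting Delta}, this is a tilting bundle with direct image $\cM|_U$.
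Lemma \ref{lem tilt to NCCR} (1) identifies $g_*\lEnd_Y(\cT_Y)$ with $\cA|_U$, and Theorem \ref{thm tilting} shows that $\Psi_Y$ is an equivalence.
The last assertion follows from $\Psi_Y(\cT_Y) = \cA|_U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ladders and covexillary Schubert varieties} \label{sect: covex}

We deduce the remaining results by passing from a linear map to its graph.
This reduction was used by Singh \cite{Si21} to study conormal varieties.

\subsection{One-sided ladders}

Let $A_1 \subset \cdots \subset A_l \subset A$ and $A'_1 \subset \cdots \subset A'_l \subset A'$ be flags of finite dimensional vector spaces, in which repetitions are allowed.
By a \textit{one-sided ladder determinantal variety}, we mean the reduced variety
\[ S = \{ \varphi \in \Hom(A, A') \mid \rank(A_i \xrightarrow{\varphi} A'/A'_i) \leq r_i \text{ for } 1 \leq i \leq l \}, \]
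where $r_1, \dots, r_l \geq 0$ may be different.

Sending $\varphi$ to its graph $\Gamma_{\varphi}$ defines an open immersion $\Hom(A, A') \hookrightarrow \Gr(\dim A, A \oplus A')$.
The intersection $\Gamma_{\varphi} \cap (A_i \oplus A'_i)$ is isomorphic to the kernel of $A_i \to A'/A'_i$, and the subspaces $A_i \oplus A'_i$ form a flag.
Hence $S$ is an affine open subset of a Schubert variety.
Theorem \ref{thm NCCR} and Theorem \ref{thm main} give the following.

\begin{cor} \label{cor ladder}
Every one-sided ladder determinantal variety $S$ has a non-commutative resolution.
If $S$ is Gorenstein, it has an NCCR which is the endomorphism algebra of a tilting bundle on each projective crepant resolution of $S$.
\end{cor}

\subsection{Flag varieties}

Let $B \subset \GL_n$ be the stabiliser of a complete flag $V_{\bullet}$ in $\kk^n$.
A Schubert variety $X_w = \overline{BwB}/B$ is \textit{covexillary} if the permutation $w$ avoids the pattern $3412$.
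By Fulton's description of the essential set \cite{Fu92}, such a variety has the form
\[ X_w = \{ \varphi B \in \GL_n/B \mid \dim(\varphi V_{u_i} \cap V_{v_i}) \geq b_i \text{ for } 1 \leq i \leq l \}, \]
where $u_1 \leq \cdots \leq u_l$ and $v_1 \leq \cdots \leq v_l$.

\begin{cor} \label{cor covex}
Every covexillary Schubert variety $X_w$ has a non-commutative resolution $\cA_w$.
If $X_w$ is Gorenstein, then $\cA_w$ is an NCCR, and each projective crepant resolution $g : Y \to X_w$ carries a tilting bundle $\cT_Y$ over $X_w$ with $g_*\lEnd_Y(\cT_Y) \simeq \cA_w$.
In particular, $\D(Y) \simeq \D(\coh \cA_w)$.
\end{cor}

\begin{proof}
Let $U \subset \GL_n$ be the preimage of $X_w$.
It is an open subset of the ladder determinantal variety with $A_i = V_{u_i}$, $A'_i = V_{v_i}$, and $r_i = u_i - b_i$.
Hence it is an open subset of a Schubert variety $X \subset \Gr(n, \kk^n \oplus \kk^n)$.

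The action of $B$ on $U$ by right multiplication is induced by its action on the first summand $\kk^n$, which preserves the flag $V_{u_i} \oplus V_{v_i}$.
The varieties $Z_{\Delta}$ and the bundles $\cT_{\Delta}$ depend only on this flag and on discrete data.
Thus they are $B$-equivariant, and so are the identifications of the bundles $\cT_{\Delta}$ over $X^o$.
Since $U \to X_w$ is a Zariski locally trivial $B$-torsor, they descend to resolutions $Y_{\Delta} \to X_w$ and vector bundles $\overline{\cT}_{\Delta}$ on $Y_{\Delta}$.
Likewise $\cM|_U$ descends to a reflexive sheaf $\cM_w$. Put $\cA_w := \lEnd(\cM_w)$.

Locally on $X_w$, the morphism $f_{\Delta}^{-1}(U) \to U$ is the product of $Y_{\Delta} \to X_w$ with $B$.
By faithfully flat base change, $\overline{\cT}_{\Delta}$ is tilting over $X_w$ with direct image $\cM_w$ whenever $\cT_{\Delta}$ is tilting over $U$ with direct image $\cM|_U$.
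This always holds for the standard tree, so Lemma \ref{lem tilt to NCCR} shows that $\cA_w$ is a non-commutative resolution, and an NCCR if $X_w$ is Gorenstein.

If $X_w$ is Gorenstein, then $U \subset \Xg$, and the same conclusion holds for every tree by Corollary \ref{cor tilting Delta}.
A projective crepant resolution $Y \to X_w$ pulls back to a projective crepant resolution of $U$.
By Proposition \ref{prop all}, the pull-back is isomorphic to some $f_{\Delta}^{-1}(U)$.
This isomorphism is the identity over a dense open subset of $U$, and hence is $B$-equivariant.
Therefore $Y \simeq Y_{\Delta}$, and we can take $\cT_Y := \overline{\cT}_{\Delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR01} T. Bridgeland, A. King, M. Reid, \textit{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc., \textbf{14} (2001), 535--554.

\bibitem{BLV10} R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, \textit{Non-commutative desingularization of determinantal varieties I}, Invent. Math., \textbf{182} (2010), 47--115.

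\bibitem{BLV15} R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, \textit{On the derived category of Grassmannians in arbitrary characteristic}, Compos. Math., \textbf{151} (2015), 1242--1264.

\bibitem{BLV16} R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, \textit{Non-commutative desingularization of determinantal varieties, II: arbitrary minors}, Int. Math. Res. Not. IMRN 2016, no. 9, 2748--2812.

\bibitem{Cr11} A. Craw, \textit{Quiver flag varieties and multigraded linear series}, Duke Math. J., \textbf{156} (2011), 469--500.

\bibitem{DS14} W. Donovan, E. Segal, \textit{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math., \textbf{150} (2014), 942--978.

\bibitem{DK26} I. Dumanski, V. Krylov, \textit{Noncommutative resolutions of affine Schubert varieties in type A and canonical bases}, arXiv:2606.15981.

\bibitem{Fu92} W. Fulton, \textit{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J., \textbf{65} (1992), 381--420.

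\bibitem{HN26} N. Hanihara, Y. Nakajima, \textit{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem{Ha17} W. Hara, \textit{On derived equivalence for Abuaf flop: mutation of non-commutative crepant resolutions and spherical twists}, arXiv preprint (2017).

\bibitem{HV07} L. Hille, M. Van den Bergh, \textit{Fourier-Mukai transforms}, Handbook of Tilting Theory, London Math. Soc. Lecture Note Ser. 332, Cambridge University Press (2007), 147--177.

\bibitem{Ho73} M. Hochster, \textit{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra, \textbf{25} (1973), 40--57.

\bibitem{Ja03} J. C. Jantzen, \textit{Representations of algebraic groups}, second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{Ka88} M. Kapranov, \textit{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math., \textbf{92} (1988), 479--508.

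\bibitem{Pe07} N. Perrin, \textit{Small resolutions of minuscule Schubert varieties}, Compos. Math., \textbf{143} (2007), 1255--1312.

\bibitem{Pe09} N. Perrin, \textit{The Gorenstein locus of minuscule Schubert varieties}, Adv. Math., \textbf{220} (2009), 505--522.

\bibitem{Seg16} E. Segal, \textit{A new 5-fold flop and derived equivalence}, Bull. Lond. Math. Soc., \textbf{48} (2016), 533--538.

\bibitem{Si21} R. Singh, \textit{Conormal varieties of covexillary Schubert varieties}, arXiv preprint (2021).

\bibitem{SVdB17} \v{S}. \v{S}penko, M. Van den Bergh, \textit{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math., \textbf{210} (2017), 3--67.

\bibitem{Sv74} T. Svanes, \textit{Coherent cohomology on Schubert subschemes of flag schemes and applications}, Adv. Math., \textbf{14} (1974), 369--453.

\bibitem{VdB04a} M. Van den Bergh, \textit{Three-dimensional flops and noncommutative rings}, Duke Math. J., \textbf{122} (2004), 423--455.

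\bibitem{VdB04b} M. Van den Bergh, \textit{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer (2004), 749--770.

\bibitem{VdB22} M. Van den Bergh, \textit{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

\bibitem{WZ12} J. Weyman, G. Zhao, \textit{Noncommutative desingularization of orbit closures for some representations of $GL_n$}, arXiv:1204.0488.

\bibitem{Ze83} A. Zelevinsky, \textit{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl., \textbf{17} (1983), 142--144.

\end{thebibliography}
\end{document}
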